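\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
  We give a short proof of Miller's $\Gzero$ dichotomy for uniformly analytic
  $\kappa^\N$-indexed families of digraphs that uses neither a separation
  theorem nor transfinite recursion. The same argument directly yields
  Kanovei's dichotomy for $\kappa$-Souslin digraphs.
\end{abstract}

\title[$\Gzero$ dichotomies without separation]{Generalized $\Gzero$
dichotomies without separation}
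\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

We work in $\mathtt{ZFC}$. Cardinals are discrete spaces, their countable
powers carry the product topology, and $\calN_s$ denotes the basic open set
of sequences extending $s$. A set $A \subseteq \kappa^\N \times Y$ has
\emph{uniformly analytic sections} if $A = \{(\sigma, f(\sigma,\tau)) \mid
(\sigma,\tau) \in D\}$ for some closed $D \subseteq \kappa^\N \times \N^\N$
and continuous $f \colon D \to Y$.

The \emph{quasi-Borel} subsets of a topological space form the least
$\sigma$-algebra that contains the open sets and is closed under unions of
families whose members lie in pairwise disjoint open sets. A function into
$\N$ is \emph{quasi-Borel} if its fibers are.

By a \emph{digraph} we mean an irreflexive binary relation, whose elements
we call \emph{edges}. A \emph{homomorphism} is a map of vertices that sends
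edges to edges, and a \emph{coloring} is a map that takes different values
at the two ends of each edge. Choose $s_n \in 2^n$, for $n \in \N$, so that
every finite binary sequence is extended by some $s_n$. The digraph $\Gzero$
on $2^\N$ consists of the pairs $(s_n \cat (0) \cat p, s_n \cat (1) \cat p)$
with $n \in \N$ and $p \in 2^\N$.

The $\Gzero$ dichotomy of Kechris, Solecki, and Todorcevic \cite{KST} was
recently extended as follows:

\begin{introtheorem}[Miller {\cite[Theorem 1]{Miller:Two}}] \label{main}
  Let $\kappa$ be an infinite cardinal and $X$ a Hausdorff space. If $G
  \subseteq \kappa^\N \times (X \times X)$ has uniformly analytic sections
  and each section $G_\sigma$ is a digraph, then exactly one of these
  alternatives holds:
  \begin{enumerate}
    \item For some quasi-Borel $c \colon \kappa^\N \times X \to \N$, each
      section $c_\sigma$ is a coloring of $G_\sigma$.
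    \item For some $\sigma \in \kappa^\N$, the digraph $\Gzero$ has a
      continuous homomorphism $\pi \colon 2^\N \to X$ to $G_\sigma$.
  \end{enumerate}
\end{introtheorem}

Miller's proof follows his classical proof of the $\Gzero$ dichotomy (see
\cite[\S1]{deRancourtMiller}). It develops closure properties of sets with
uniformly analytic sections, extends Lusin's separation theorem to them, and
then discards independent sets in a recursion of length $\kappa^+$. For the
original dichotomy, Bernshteyn replaced the transfinite recursion with a
notion of largeness for sets of homomorphisms from finite graphs (see
\cite{MatosWiederhold} for an account and adaptation of his method). That
approach still uses separation or reflection to show that largeness survives
doubling the finite graph.

Our proof needs none of these tools. We do not ask for homomorphisms from a
finite tree to $G$, but only that the tree can be realized in every suitable
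cover, with members of the cover in place of points. Doubling is then
trivial, since both copies of the tree can use the same realization. The one
step of substance, Proposition \ref{refine}, consists of two inductions over
a finite tree.

Continuous images of closed subsets of $\kappa^\N$ are called
\emph{$\kappa$-Souslin}. The \emph{$\kappa^+$-Borel} sets are generated from
the open sets by complements and unions of at most $\kappa$ sets, and a
function into $\kappa$ is \emph{$\kappa^+$-Borel} if its fibers are. In
\cite{Miller:Two}, the next result is deduced from Theorem \ref{main} using
Baire category in $\kappa^\N$. Here it requires only a different choice of
covers.

\begin{introtheorem}[Kanovei \cite{Kanovei}] \label{kanovei}
  Let $\kappa$ be an infinite cardinal and $X$ a Hausdorff space. If a
  $\kappa$-Souslin digraph $G$ on $X$ has no $\kappa^+$-Borel coloring $c
  \colon X \to \kappa$, then $\Gzero$ has a continuous homomorphism to $G$.
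\end{introtheorem}

Several ingredients are borrowed. The finite approximations to $\Gzero$ and
the passage to the limit come from \cite{KST, deRancourtMiller}, and the
scheme of alternately doubling and shrinking a large object is Bernshteyn's.
Keeping the number of colors countable by taking unions over disjoint open
sets of parameters is the idea of \cite{Miller:Two}, and our covers are a
variant of the $\sigma$-discrete families of non-separable descriptive set
theory (see \cite{Hansell}). Defining largeness as the absence of a Borel
obstruction imitates the usual proof of Lusin's theorem \cite[Theorem
14.7]{Kechris}. The two inductions in Proposition \ref{refine} adapt the arc
consistency method for tree-shaped constraint problems (see \cite{Freuder},
and \cite{Thornton} for constraint problems in the Borel setting).

Largeness is introduced in \S\ref{trees}. Theorem \ref{main} is then proved
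in \S\ref{uniform}, and Theorem \ref{kanovei} in \S\ref{souslin}.

\section{Labeled trees} \label{trees}

Fix $\kappa$, $X$, and $G$ as in Theorem \ref{main}. Put $Z = \kappa^\N
\times X$ and $Z_r = \calN_r \times X$ for $r \in \kappa^{<\N}$. We regard
$G$ as the digraph on $Z$ with edges $((\sigma,x),(\sigma,y))$, where $(x,y)
\in G_\sigma$. In particular, no edge enters or leaves any $Z_r$. A set $A
\subseteq Z$ is \emph{independent} if $G \cap (A \times A) = \emptyset$.

Call a family $\calS$ of subsets of $Z$ \emph{sparse} if there are pairwise
disjoint open sets $O_B \subseteq \kappa^\N$, for $B \in \calS$, such that $B
\subseteq O_B \times X$. A family is \emph{admissible} if it is a countable
union of sparse families of quasi-Borel sets. Two facts are immediate:
\begin{itemize}
  \item[(A1)] Finite families of quasi-Borel sets are admissible, as are
    subfamilies and countable unions of admissible families.
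  \item[(A2)] If $\calU$ is admissible, then $\bigcup \calU$ is quasi-Borel.
\end{itemize}
An \emph{$r$-cover} is an admissible family $\calU$ with $\bigcup \calU =
Z_r$.

An \emph{oriented tree} is a digraph $T$ obtained from a connected acyclic
graph on a non-empty finite set $V$ by giving each edge a direction. A
\emph{labeling} of $T$ assigns a set $L(e) \subseteq G$ to each $e \in T$. A
\emph{realization} of $L$ in a family $\calU$ is a sequence $(U_v)_{v \in V}$
of non-independent members of $\calU$, not necessarily distinct, such that
\[
  L(v,w) \cap (U_v \times U_w) \neq \emptyset
  \quad \text{for all } (v,w) \in T.
\]
Note that the witnesses for two edges at $v$ may use different points of
$U_v$. We say that $L$ is \emph{$r$-large} if it has a realization in every
$r$-cover.

\begin{proposition} \label{start}
  Suppose that alternative (1) of Theorem \ref{main} fails. Then the empty
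  labeling of the one-vertex tree is $\emptyset$-large.
\end{proposition}

\begin{proof}
  If not, then there are sparse families $\calS_n$ of independent
  quasi-Borel sets that together cover $Z$. No edge joins distinct members
  of $\calS_n$, so the quasi-Borel set $B_n = \bigcup \calS_n$ is
  independent. Hence $c(z) = \min \{n \in \N \mid z \in B_n\}$ witnesses (1).
\end{proof}

\begin{proposition} \label{double}
  Suppose that $L$ is $r$-large and $v$ is a vertex of its tree. Form $L'$
  from two disjoint copies of $L$ by adding an edge, labeled $G$, from the
  first copy of $v$ to the second. Then $L'$ is $r$-large.
\end{proposition}

\begin{proof}
  Given a realization of $L$, use it on both copies. The new edge requires
  only that $G \cap (U_v \times U_v) \neq \emptyset$, which holds because
  $U_v$ is not independent.
\end{proof}

\begin{proposition} \label{parameter}
  Suppose that $L$ is $r$-large. Then $L$ is $r \cat (\alpha)$-large for
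  some $\alpha < \kappa$.
\end{proposition}

\begin{proof}
  If not, then for each $\alpha < \kappa$ choose an $r \cat (\alpha)$-cover
  $\calU_\alpha$ in which $L$ has no realization, and write it as a union of
  sparse families $\calS_{\alpha,n}$, for $n \in \N$. The sets $\calN_{r \cat
  (\alpha)}$ are open and pairwise disjoint, so each family $\bigcup_{\alpha
  < \kappa} \calS_{\alpha,n}$ is sparse. Thus $\bigcup_{\alpha < \kappa}
  \calU_\alpha$ is an $r$-cover, and $L$ has a realization in it. As the tree
  is connected and no edge of $G$ joins distinct sets $Z_{r \cat (\alpha)}$,
  this realization lies in a single $\calU_\alpha$, a contradiction.
\end{proof}

\begin{proposition} \label{refine}
  Suppose that $L$ is an $r$-large labeling of $T$, $(a,b) \in T$, and
  $L(a,b) = \bigcup_{m \in \N} R_m$. Let $L^m$ be the result of changing the
  label of $(a,b)$ to $R_m$. Then some $L^m$ is $r$-large.
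\end{proposition}

\begin{proof}
  If not, then for each $m$ choose an $r$-cover $\calU_m$ in which $L^m$ has
  no realization. Let $\calI$ be the family of independent members of $\calU
  = \bigcup_m \calU_m$, put $W = Z_r \setminus \bigcup \calI$, and for an
  arbitrary set $Y \subseteq Z_r$ put
  \[
    Y^* = Z_r \setminus \bigcup \{U \in \calU \mid U \cap Y = \emptyset\}.
  \]
  The sets $W$ and $Y^*$ are quasi-Borel by (A1) and (A2). Moreover, $Y
  \subseteq Y^*$, and every member of $\calU$ that meets $Y^*$ also meets
  $Y$.

  Deleting $(a,b)$ from $T$ leaves two trees, which we root at $a$ and $b$.
  When $w$ is a child of $v$, let $E_w$ be $L(v,w)$ or $L(w,v)^{-1}$,
  according to the direction of the edge between them. Working from the
  leaves to the roots, define subsets of $Z_r$ by
  \[
    A_v = W \cap \bigcap_{w \text{ a child of } v} Y_w^*,
    \qquad
    Y_w = \{y \mid \exists z \in A_w \ (y,z) \in E_w\},
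  \]
  so that $A_v = W$ when $v$ has no children.

  Let $\calP$ be the finite partition of $W$ generated by the sets $Y_w^*$.
  By (A1), $\calI \cup \calP$ is an $r$-cover, so $L$ has a realization
  $(P_v)_{v \in V}$ in it. Each $P_v$ is in $\calP$, as it is not
  independent. Induction from the leaves shows that $P_v \subseteq A_v$: if
  $w$ is a child of $v$ and $P_w \subseteq A_w$, then $P_v$ meets $Y_w$, and
  is therefore contained in $Y_w^*$. In particular, $L(a,b)$ meets $A_a
  \times A_b$, so there exist $m$ and $(z_a,z_b) \in R_m \cap (A_a \times
  A_b)$.

  We now work from the roots to the leaves, choosing sets $U_v \in \calU_m$
  that meet $A_v$. Begin with any $U_a \ni z_a$ and $U_b \ni z_b$. If $U_v$
  has been chosen and $w$ is a child of $v$, then $U_v$ meets $A_v \subseteq
  Y_w^*$, so it meets $Y_w$. This gives $(y,z) \in E_w \cap (U_v \times
  A_w)$, and we take any $U_w \ni z$. Every $U_v$ meets $W$, so none is
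  independent. Thus $(U_v)_{v \in V}$ is a realization of $L^m$ in $\calU_m$,
  a contradiction.
\end{proof}

\section{The uniform dichotomy} \label{uniform}

For $n \in \N$, consider the digraph on $2^n$ given by
\[
  T_n = \{(s_k \cat (0) \cat u, s_k \cat (1) \cat u) \mid k < n \text{ and }
    u \in 2^{n-k-1}\}.
\]
Then $T_{n+1}$ consists of two copies of $T_n$, obtained by appending $0$ or
$1$ to every vertex, and an edge from the first copy of $s_n$ to the second.
Hence each $T_n$ is an oriented tree.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (1) fails. Choose a closed set $D \subseteq \kappa^\N \times
\N^\N$ and continuous maps $f_0, f_1 \colon D \to X$ such that the edges of
$G$ are the pairs
\[
  \bigl((\sigma, f_0(\sigma,\tau)), (\sigma, f_1(\sigma,\tau))\bigr),
  \quad \text{where } (\sigma,\tau) \in D.
\]
For $t \in \N^{<\N}$, let $G^t$ be the set of edges that arise in this way
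with $t \sqsubseteq \tau$. Then $G^\emptyset = G$ and $G^t = \bigcup_{m \in
\N} G^{t \cat (m)}$.

We recursively find $r_n \in \kappa^n$ and $t_n \colon T_n \to \N^n$ such
that:
\begin{itemize}
  \item[(a)] The labeling $L_n(e) = G^{t_n(e)}$ of $T_n$ is $r_n$-large.
  \item[(b)] $r_n \sqsubseteq r_{n+1}$, and $t_n(u,v) \sqsubseteq t_{n+1}(u
    \cat (i), v \cat (i))$ for all $(u,v) \in T_n$ and $i < 2$.
\end{itemize}
Proposition \ref{start} handles $n = 0$. Given $r_n$ and $t_n$, Proposition
\ref{double} provides an $r_n$-large labeling of $T_{n+1}$ in which both
copies of each $e \in T_n$ have label $G^{t_n(e)}$ and the new edge has label
$G^\emptyset$. Apply Proposition \ref{refine} once to each copied edge and
$n+1$ times to the new edge to obtain $t_{n+1}$, and then Proposition
\ref{parameter} to obtain $r_{n+1}$.

Put $\sigma = \bigcup_n r_n$. If $e = (e_0,e_1) \in \Gzero$, then $e \res n =
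(e_0 \res n, e_1 \res n)$ is in $T_n$ for all sufficiently large $n$, and (b)
gives $\tau_e \in \N^\N$ with $\tau_e \res n = t_n(e \res n)$ whenever $e
\res n \in T_n$. Put $D_n(e) = D \cap (\calN_{\sigma \res n} \times
\calN_{\tau_e \res n})$. As the members of an $r_n$-cover are subsets of
$Z_{\sigma \res n}$, the definition of realization gives:
\begin{itemize}
  \item[($\dagger$)] If $e \res n \in T_n$ and $(U_v)_{v \in 2^n}$ realizes
    $L_n$ in an $r_n$-cover, then $\mathrm{proj}_X(U_{e_i \res n})$ meets
    $f_i(D_n(e))$ for both $i < 2$.
\end{itemize}
Applying (a) and ($\dagger$) to the covers $\{Z_{r_n}\}$, we see that $D_n(e)
\neq \emptyset$ for all large $n$. Since $D$ is closed, it follows that
$(\sigma,\tau_e) \in D$.

\begin{lemma} \label{agree}
  Suppose that $e, e' \in \Gzero$, $i, j < 2$, and $e_i = e'_j$. Then
  $f_i(\sigma,\tau_e) = f_j(\sigma,\tau_{e'})$.
\end{lemma}

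\begin{proof}
  If not, then these points have disjoint open neighborhoods $O$ and $O'$.
  By continuity, we can take $n$ so large that $e \res n, e' \res n \in T_n$,
  $f_i(D_n(e)) \subseteq O$, and $f_j(D_n(e')) \subseteq O'$. Realize $L_n$
  in the $r_n$-cover $\{\calN_{r_n} \times O, \calN_{r_n} \times (X \setminus
  O)\}$. By ($\dagger$), the projection of the set assigned to $e_i \res n =
  e'_j \res n$ meets both $O$ and $O'$, which is impossible.
\end{proof}

As $s_0 = \emptyset$, every point of $2^\N$ is an end of an edge of the form
$e(p) = ((0) \cat p, (1) \cat p)$. By Lemma \ref{agree}, the formula
$\pi(e_i) = f_i(\sigma,\tau_e)$, for $e \in \Gzero$ and $i < 2$, therefore
defines a map $\pi \colon 2^\N \to X$. It is a homomorphism from $\Gzero$ to
$G_\sigma$ by the choice of $f_0$ and $f_1$. It is continuous because
$\pi((i) \cat p) = f_i(\sigma,\tau_{e(p)})$ and $\tau_{e(p)} \res (n+1)$
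depends only on $p \res n$. So (2) holds.

The alternatives are incompatible for the usual reason. If both hold, then
$p \mapsto c(\sigma,\pi(p))$ is a coloring of $\Gzero$. It is Borel: every
family of pairwise disjoint non-empty open subsets of $2^\N$ is countable,
so continuous preimages in $2^\N$ of quasi-Borel sets are Borel. Some color
class is non-meager, and hence comeager in some $\calN_{s_n}$ (see
\cite[\S8]{Kechris}). It then contains both $s_n \cat (0) \cat p$ and $s_n
\cat (1) \cat p$ for comeagerly many $p$, a contradiction.
\end{proof}

\section{The $\kappa$-Souslin dichotomy} \label{souslin}

We now drop the parameter and allow covers of cardinality $\kappa$.

\begin{proof}[Proof of Theorem \ref{kanovei}]
Replace $Z$ and every $Z_r$ with $X$, and call a family \emph{admissible} if
it consists of at most $\kappa$ sets, all of them $\kappa^+$-Borel. A
\emph{cover} is an admissible family with union $X$, and a labeling is
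\emph{large} if it has a realization in every cover. Then (A1) and (A2) hold
with $\kappa^+$-Borel sets in place of quasi-Borel sets, and unions of at
most $\kappa$ families in place of countable unions.

The empty labeling of $T_0$ is large, since a cover $\{B_\alpha \mid \alpha <
\kappa\}$ by independent sets would give the $\kappa^+$-Borel coloring $x
\mapsto \min \{\alpha \mid x \in B_\alpha\}$. The proof of Proposition
\ref{double} works for any notion of cover. The proof of Proposition
\ref{refine} uses only (A1) and (A2), so it now works with $m$ ranging over
$\kappa$.

Choose a closed set $D \subseteq \kappa^\N$ and continuous $f_0, f_1 \colon D
\to X$ with $G = (f_0,f_1)(D)$, and put $G^t = (f_0,f_1)(D \cap \calN_t)$ for
$t \in \kappa^{<\N}$. The recursion of \S\ref{uniform}, with the appeal to
Proposition \ref{parameter} omitted, gives maps $t_n \colon T_n \to \kappa^n$
that cohere as in (b) and for which the labelings $e \mapsto G^{t_n(e)}$ are
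large. Define $\tau_e \in \kappa^\N$ as before and put $D_n(e) = D \cap
\calN_{\tau_e \res n}$, so that ($\dagger$) holds without the projection. The
cover $\{X\}$ shows that $\tau_e \in D$. As in Lemma \ref{agree}, the covers
$\{O, X \setminus O\}$ show that $\pi(e_i) = f_i(\tau_e)$ is well defined,
and $\pi$ is a continuous homomorphism from $\Gzero$ to $G$ for the same
reasons as before.
\end{proof}

Miller observes in \cite[\S4]{Miller:Two} that his classical proof does not
transfer directly to Theorem \ref{kanovei}, because it would call for a
consistently false separation theorem for continuous images of
$\kappa^+$-Borel sets. Projections of this kind also occur above, as the sets
$Y_w$. They cause no difficulty because we never separate them from one
another: the supersets $Y_w^*$ are built from covers that are already given,
and are $\kappa^+$-Borel whatever the complexity of $Y_w$.

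\begin{thebibliography}{KST99}

\bibitem[dRM21]{deRancourtMiller}
N.~de~Rancourt and B.~D. Miller, \emph{The Feldman--Moore, Glimm--Effros, and
Lusin--Novikov theorems over quotients}, arXiv:2105.05374, 2021.

\bibitem[Fre82]{Freuder}
E.~C. Freuder, \emph{A sufficient condition for backtrack-free search}, J.
ACM \textbf{29} (1982), 24--32.

\bibitem[Han71]{Hansell}
R.~W. Hansell, \emph{Borel measurable mappings for nonseparable metric
spaces}, Trans. Amer. Math. Soc. \textbf{161} (1971), 145--169.

\bibitem[Kan97]{Kanovei}
V.~Kanovei, \emph{Two dichotomy theorems on colourability of non-analytic
graphs}, Fund. Math. \textbf{154} (1997), 183--201.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer, New York, 1995.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers},
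Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[MW26]{MatosWiederhold}
T.~Matos-Wiederhold, \emph{A concise proof of the $L_0$ dichotomy},
arXiv:2604.02589, 2026.

\bibitem[Mil26]{Miller:Two}
B.~Miller, \emph{Two generalizations of the $\Gzero$ dichotomy},
arXiv:2610.25587, 2026.

\bibitem[Tho22]{Thornton}
R.~Thornton, \emph{An algebraic approach to Borel CSPs}, arXiv:2203.16712,
2022.

\end{thebibliography}

\end{document}
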